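# Adaptive iterative linearization is optimal without an energy and without a stopping criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that adaptive iterative linearization Galerkin methods converge with optimal rate and optimal cost for Lipschitz continuous, strongly monotone operators, under the standard assumptions on the error estimator. No potential, symmetry or differentiability is needed, and one linearization step per mesh suffices. The main tool is a quasi-orthogonality inequality for nested nonlinear Galerkin approximations, for which we find the sharp exponent.

## 1. The problem and previous results

Let $X$ be a real Hilbert space and let $F:X\to X'$ satisfy

$$
\|F(v)-F(w)\|_{X'}\le L\|v-w\|,\qquad \langle F(v)-F(w),v-w\rangle\ge\nu\|v-w\|^2. \tag{F}
$$

Enlarging $L$ if necessary, assume $0<\nu<L$. The equation $F(u)=0$ has a unique solution $u$. Each closed subspace $Y$ contains a unique Galerkin solution $u_Y$, defined by $F(u_Y)|_Y=0$.

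In this setting Heid and Wihler [1] interleave linearization steps with adaptive mesh refinement. They prove convergence under the assumption that the exact Galerkin solutions converge. Their experiments show much more: optimal rates, eventually with a single linearization step per mesh. This raises two questions.

1. Do optimal rates and optimal cost follow from (F) alone?
2. Is one step per mesh really enough?

**Known results.** The theory builds on the linear results [2–4] and their axiomatic form [5]. For quasilinear problems, optimal rates were proved with exact solves in [6] and with the Zarantonello iteration in [7]. Linear convergence for the schemes of [1] was proved in [8]. Optimal cost was proved in [9, 10], and with an inner algebraic solver in [11, 12]. This nonlinear optimality theory has two restrictions.

- **An energy.** It assumes $F=H'$ for a functional $H$. Energy differences then telescope and replace the Pythagorean theorem.
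- **Accurate solves.** The solver must run until its error is at most $\lambda$ times the estimator, with $\lambda$ sufficiently small. For arbitrary $\lambda$, it gives linear convergence but not optimal rates.

For *linear* problems, Feischl [13] removed the need for an energy. He showed that uniform inf-sup stability implies a bound like (1) below, with growth $N^{1-\delta}$ for some $\delta>0$. The resulting complexity theory is in [14] and still needs small $\lambda$.

Nonlinear operators without a potential have been treated under Fréchet smoothness assumptions, as in [15]. These generally fail in $H^1$ when the principal part is nonlinear. The wavelet methods of [16] need no energy, but they are different algorithms and rely on coarsening.

**What is new.** We answer both questions affirmatively.

- Theorem 1 gives quasi-orthogonality under (F) alone, with the sharp exponent.
- Theorem 2 gives optimal rates and cost with neither restriction above. To my knowledge, its one-step case is new even for the Poisson equation.

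The literature is cited from memory, and the novelty claims are to the best of my knowledge.

## 2. Main results

Set

$$
\kappa=\frac L\nu,\qquad \alpha=\frac2\pi\arcsin\frac\nu L\in(0,1).
$$

### 2.1. Quasi-orthogonality

**Theorem 1.** *Assume (F). Let $X_0\subseteq X_1\subseteq\cdots$ be closed subspaces of $X$, with Galerkin solutions $z_0,z_1,\dots$.*

**(a)** *For every $N\ge1$, with $C_0=4\kappa^3/(\alpha(1-\alpha))$,*

$$
\sum_{k=0}^{N-1}\|z_{k+1}-z_k\|^2
\le\frac{4\kappa}{\alpha}\sum_{k=0}^{N-1}\frac{\|z_N-z_k\|^2}{(k+1)^{\alpha}}
\le C_0N^{1-\alpha}\|z_N-z_0\|^2. \tag{1}
$$

**(b)** *For every $p>2/\alpha=\pi/\arcsin(\nu/L)$,*

$$
\Big(\sum_{k\ge0}\|z_{k+1}-z_k\|^p\Big)^{1/p}\le C(\kappa,p)\,\|u-z_0\|. \tag{2}
$$

**(c)** *Both exponents are sharp for every $\nu<L$, even among affine operators. The power $N^{1-\alpha}$ cannot be replaced by $o(N^{1-\alpha})$, and (2) fails for $p<2/\alpha$.*

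### 2.2. The adaptive method

Throughout, $\Gamma\ge1$ and $\rho,q\in(0,1)$ are fixed constants. Section 5 verifies the estimator and solver assumptions below for concrete equations.

**Meshes.** We use the conforming newest-vertex-bisection refinements of an admissibly labelled simplicial mesh $\mathcal T_0$. Write $\mathcal T'\succeq\mathcal T$ if $\mathcal T'$ refines or equals $\mathcal T$. The following facts are known [2–4, 17].

- **(R1)** If $\mathcal T'\succeq\mathcal T$, then $\#(\mathcal T\setminus\mathcal T')\le\#\mathcal T'-\#\mathcal T$.
- **(R2)** Any two meshes $\mathcal T,\widetilde{\mathcal T}$ have a common refinement with at most $\#\mathcal T+\#\widetilde{\mathcal T}-\#\mathcal T_0$ elements.
- **(R3)** If each $\mathcal T_{j+1}$ is the coarsest refinement of $\mathcal T_j$ in which all elements of $\mathcal M_j\subseteq\mathcal T_j$ are bisected, then $\#\mathcal T_\ell\le\#\mathcal T_0+\Gamma\sum_{j<\ell}\#\mathcal M_j$.

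Each mesh carries a finite-dimensional space $X_{\mathcal T}\subset X$ with Galerkin solution $u_{\mathcal T}$. These spaces are nested under refinement.

**Estimator.** Given indicators $\eta_{\mathcal T}(K,v)\ge0$, write

$$
\eta_{\mathcal T}(\mathcal U,v)^2=\sum_{K\in\mathcal U}\eta_{\mathcal T}(K,v)^2,\qquad \eta_{\mathcal T}(v)=\eta_{\mathcal T}(\mathcal T,v).
$$

We assume the usual axioms [5, 9], *without* quasi-orthogonality. For $\mathcal T'\succeq\mathcal T$, $v\in X_{\mathcal T}$ and $v'\in X_{\mathcal T'}$:

- **(A1)** $|\eta_{\mathcal T'}(\mathcal U,v')-\eta_{\mathcal T}(\mathcal U,v)|\le\Gamma\|v'-v\|$ for all $\mathcal U\subseteq\mathcal T\cap\mathcal T'$.
- **(A2)** $\eta_{\mathcal T'}(\mathcal T'\setminus\mathcal T,v)\le\rho\,\eta_{\mathcal T}(\mathcal T\setminus\mathcal T',v)$.
- **(A3)** $\|u-u_{\mathcal T}\|\le\Gamma\eta_{\mathcal T}(u_{\mathcal T})$.
- **(A4)** $\|u_{\mathcal T'}-u_{\mathcal T}\|\le\Gamma\eta_{\mathcal T}(\mathcal R,u_{\mathcal T})$ for some $\mathcal R$ with $\mathcal T\setminus\mathcal T'\subseteq\mathcal R\subseteq\mathcal T$ and $\#\mathcal R\le\Gamma\,\#(\mathcal T\setminus\mathcal T')$.

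**Solver.** A linearization step $v\mapsto v^+$ in $X_{\mathcal T}$ must contract some error measure $a_{\mathcal T}$:

$$
\begin{gathered}
\|u_{\mathcal T}-v\|\le a_{\mathcal T}(v)\le\Gamma\|u_{\mathcal T}-v\|,\qquad a_{\mathcal T}(v^+)\le q\,a_{\mathcal T}(v),\\
a_{\mathcal T'}(v)\le a_{\mathcal T}(v)+\Gamma\|u_{\mathcal T'}-u_{\mathcal T}\|\quad\text{for }\mathcal T'\succeq\mathcal T.
\end{gathered}\tag{S}
$$

Under (F) such a solver always exists: the Zarantonello iteration, with $a_{\mathcal T}(v)=\|u_{\mathcal T}-v\|$.

After the step we compute indicators $\zeta(K)\ge0$. With $\zeta(\mathcal U)^2=\sum_{K\in\mathcal U}\zeta(K)^2$, they must satisfy

$$
|\zeta(\mathcal U)-\eta_{\mathcal T}(\mathcal U,u_{\mathcal T})|\le\Gamma\|u_{\mathcal T}-v\|\qquad\text{for all }\mathcal U\subseteq\mathcal T. \tag{Z}
$$

By (A1) and (S), the standard choice $\zeta(K)=\eta_{\mathcal T}(K,v^+)$ qualifies after enlarging $\Gamma$. The extra freedom in (Z) lets us include both estimators of [1].

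**Algorithm.** Choose $\theta\in(0,1]$ and $v_0^0\in X_{\mathcal T_0}$. For $\ell=0,1,\dots$:

1. Perform **any** finite number $k_\ell\ge1$ of steps $v_\ell^{k-1}\mapsto v_\ell^k$, with indicators $\zeta_\ell^k$. Put $v_\ell=v_\ell^{k_\ell}$ and $\zeta_\ell=\zeta_\ell^{k_\ell}$.
2. Choose $\mathcal M_\ell\subseteq\mathcal T_\ell$ with $\zeta_\ell(\mathcal M_\ell)^2\ge\theta\,\zeta_\ell(\mathcal T_\ell)^2$, of cardinality at most $\Gamma$ times the minimum (Dörfler marking).
3. Refine as in (R3) and set $v_{\ell+1}^0=v_\ell$.

Define

$$
u_\ell=u_{\mathcal T_\ell},\qquad \eta_\ell=\eta_{\mathcal T_\ell}(u_\ell),\qquad a_\ell=a_{\mathcal T_\ell}(v_\ell^{k_\ell-1}),\qquad \Delta_\ell=\eta_\ell+a_\ell,
$$

and $\Delta_{-1}=\eta_0+a_{\mathcal T_0}(v_0^0)\ge\Delta_0$. By (A3), (S) and (Z), the quantity $\Delta_\ell$ controls both the true error and the computed estimator:

$$
\|u-v_\ell\|\le\Gamma\Delta_\ell,\qquad \zeta_\ell(\mathcal T_\ell)\le\Gamma\Delta_\ell.
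$$

The usual benchmark for optimality is

$$
\|u\|_{\mathbb A_s}=\sup_{N\in\mathbb N_0}\,(N+1)^s\min_{\#\mathcal T-\#\mathcal T_0\le N}\eta_{\mathcal T}(u_{\mathcal T}).
$$

It is finite exactly when the estimator can decay at rate $s$ with the best meshes and exact solves.

**Theorem 2.** *Assume (F), (A1)–(A4), (S) and (Z). There are $\theta_*,\lambda_*>0$, depending only on $\kappa,\Gamma,\rho,q$, such that the following holds.*

**(i) Linear convergence.** *For every $\theta\in(0,1]$ there are $C>0$ and $q_{\rm lin}\in(0,1)$ with*

$$
\Delta_n\le Cq_{\rm lin}^{\,n-j}\Delta_j\qquad(0\le j\le n).
$$

**(ii) Optimal rates for every stopping rule.** *Let $s>0$ and $\Lambda:=\|u\|_{\mathbb A_s}+\Delta_{-1}<\infty$. If $\theta\le\theta_*/\max\{1,s\}$, then*

$$
\Delta_n\le C\Lambda\,(\#\mathcal T_n)^{-s}\qquad(n\ge0).
$$

*If the solves are accurate, meaning $\|u_\ell-v_\ell^{k_\ell-1}\|\le\lambda_*\zeta_\ell(\mathcal T_\ell)$ for all $\ell$, then $\theta\le\theta_*$ suffices for every $s$.*

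**(iii) Optimal cost.** *In the situation of (ii), let $\lambda>0$ and $k_*\in\mathbb N$ be arbitrary. Suppose that on each mesh at most $k_*$ of the computed iterates satisfy*

$$
\|v_\ell^k-v_\ell^{k-1}\|\le\lambda\,\zeta_\ell^k(\mathcal T_\ell). \tag{3}
$$

*Then*

$$
\Delta_n\le C\Lambda\Big(\sum_{\ell=0}^nk_\ell\,\#\mathcal T_\ell\Big)^{-s}\qquad(n\ge0).
$$

*The constants depend only on $\kappa,\Gamma,\rho,q,\theta$, in (ii) also on $s$ and $\#\mathcal T_0$, and in (iii) additionally on $\lambda$ and $k_*$.*

Part (iii) covers **one step per mesh**, $k_\ell\equiv1$. It also covers the usual rule of stopping as soon as (3) holds, for **every** $\lambda>0$.

## 3. Proof of Theorem 1

The idea is to test the $k$-th Galerkin equation with a backward fractional difference of order $\alpha$ in the level index. This test function is admissible because it involves only coarser levels. Monotonicity controls the symmetric part of the resulting bilinear form. Our choice of $\alpha$ makes the skew part just small enough to be absorbed.

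### Part (a)

**Step 1: two sequences.** Define $G:X_N\to X_N$ by $(G(v),w)=\langle F(v),w\rangle$ for all $w\in X_N$. Then $G$ satisfies (F) with the same constants, $G(z_N)=0$, and $G(z_k)\perp X_k$.

Put $e_k=z_k-z_N$ for $0\le k<N$, and $e_k=0$ for all other $k\in\mathbb Z$. Put $r_k=G(z_N+e_k)$. Both sequences are supported in $\{0,\dots,N-1\}$. With $g_k=r_k-\nu e_k$, we have for all $j,k\in\mathbb Z$

$$
(r_k-r_j,e_k-e_j)\ge\nu\|e_k-e_j\|^2,\qquad
\|g_k-g_j\|^2\le(L^2-\nu^2)\|e_k-e_j\|^2. \tag{4}
$$

The second inequality follows by expanding the square and using both parts of (F).

**Step 2: the fractional difference.** The binomial series gives

$$
(1-z)^\alpha=\sum_{m\ge1}w_m(1-z^m)\qquad(|z|\le1),
$$

where $w_m>0$, $w_1=\alpha$ and $\sum_m w_m=1$. The tails satisfy

$$
W_k:=\sum_{m>k}w_m=\prod_{j=1}^k\Big(1-\frac\alpha j\Big)\le(k+1)^{-\alpha}.
$$

For finitely supported sequences $x,y$ in $X_N$, define

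$$
Q(x,y)=\sum_{k\in\mathbb Z}\sum_{m\ge1}w_m\,(x_k,\,y_k-y_{k-m}).
$$

Let $0\le k<N$. If $m\le k$, then $e_k-e_{k-m}=z_k-z_{k-m}$ lies in $X_k$ and is orthogonal to $r_k$. If $m>k$, then $e_{k-m}=0$. Hence

$$
Q(r,e)=\sum_{k=0}^{N-1}W_k\,(r_k,e_k)\le L\sum_{k=0}^{N-1}(k+1)^{-\alpha}\|e_k\|^2. \tag{5}
$$

**Step 3: symmetric and skew parts.** Let

$$
E_m(x,y)=\frac12\sum_{k\in\mathbb Z}(x_k-x_{k-m},\,y_k-y_{k-m}).
$$

The symmetric part of $Q$ is $\sum_mw_mE_m$. We can therefore write

$$
Q=\frac\alpha2E_1+D+B,\qquad D=\frac\alpha2E_1+\sum_{m\ge2}w_mE_m,
$$

with $B$ skew-symmetric. Since $D$ is a nonnegative combination of the $E_m$, (4) yields

$$
D(r,e)\ge\nu D(e,e),\qquad D(g,g)\le(L^2-\nu^2)D(e,e). \tag{6}
$$

Put $\varphi=\alpha\pi/2$, so that $\tan\varphi=\nu/\sqrt{L^2-\nu^2}$. We claim that

$$
|B(x,y)|\le\tan\varphi\;D(x,x)^{1/2}D(y,y)^{1/2}. \tag{7}
$$

To prove this, complexify $X_N$ and set $\hat x(\omega)=\sum_kx_ke^{ik\omega}$. By Parseval's identity,

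$$
Q(x,y)=\frac1{2\pi}\int_{-\pi}^{\pi}M(\omega)\,(\hat y(\omega),\hat x(\omega))\,d\omega,\qquad M(\omega)=(1-e^{i\omega})^\alpha.
$$

In the same sense, $E_m$ has symbol $1-\cos m\omega$. Thus $B$ has symbol $i\operatorname{Im}M$, and $D$ has symbol $\operatorname{Re}M-\frac\alpha2(1-\cos\omega)$.

Let $t=|\omega|/2\in(0,\pi/2]$. Then $|M|=(2\sin t)^\alpha\ge\sin t$ and $|\arg M|=\varphi-\alpha t$. Concavity of the sine gives $\sin(\alpha t)\ge\alpha\sin t$. Therefore

$$
\sin\varphi\,\operatorname{Re}M-\cos\varphi\,|\operatorname{Im}M|
=|M|\sin(\alpha t)\ge\alpha\sin^2t=\frac\alpha2(1-\cos\omega).
$$

Since $\sin\varphi\le1$, it follows that

$$
|\operatorname{Im}M|\le\tan\varphi\,\Big(\operatorname{Re}M-\frac\alpha2(1-\cos\omega)\Big).
$$

The Cauchy–Schwarz inequality now proves (7).

**Step 4: conclusion.** Since $B(e,e)=0$, (6) and (7) give

$$
|B(r,e)|=|B(g,e)|\le\tan\varphi\,\sqrt{L^2-\nu^2}\;D(e,e)=\nu D(e,e)\le D(r,e).
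$$

Consequently,

$$
Q(r,e)\ge\frac\alpha2E_1(r,e)\ge\frac{\alpha\nu}4\sum_{k=0}^{N-1}\|z_{k+1}-z_k\|^2.
$$

Together with (5), this is the first inequality in (1).

Since $z_k-z_0\in X_k$, Galerkin orthogonality gives

$$
\nu\|z_N-z_k\|^2\le\langle F(z_N)-F(z_k),\,z_N-z_0\rangle.
$$

Thus $\|z_N-z_k\|\le\kappa\|z_N-z_0\|$. The second inequality in (1) follows from $\sum_{k=1}^Nk^{-\alpha}\le N^{1-\alpha}/(1-\alpha)$. ∎

### Part (b)

Given indices $k_1<\dots<k_n$, apply (1) to the chain

$$
X_0\subseteq X_{k_1}\subseteq X_{k_1+1}\subseteq X_{k_2}\subseteq\dots\subseteq X_{k_n+1}\subseteq X,
$$

which has $2n+1$ inclusions. This gives

$$
\sum_{i=1}^n\|z_{k_i+1}-z_{k_i}\|^2\le3C_0\,n^{1-\alpha}\|u-z_0\|^2.
$$

In any finite collection of increments, the $n$-th largest therefore has norm at most $\sqrt{3C_0}\,n^{-\alpha/2}\|u-z_0\|$. The $p$-th powers of these bounds are summable when $p>2/\alpha$. ∎

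### Part (c)

We use a classical Fisher–Hartwig jump symbol. Let $X$ be the real Hilbert space of functions in $L^2((0,2\pi),d\omega/2\pi)$ with real Fourier coefficients. Put

$$
\beta=\frac{1-\alpha}2,\qquad \psi(\omega)=(1-e^{i\omega})^\beta.
$$

The Fourier coefficients of $\psi$ are real, vanish at negative indices, and equal $1$ at index $0$.

Let $T$ be multiplication by $L\psi/\bar\psi=Le^{i\beta(\omega-\pi)}$. Replacing $\omega$ by $2\pi-\omega$ conjugates this symbol, so $T$ maps $X$ to itself. The symbol has modulus $L$ and real part at least $L\cos(\pi\beta)=\nu$.

Define

$$
f_k=e^{ik\omega}\bar\psi,\qquad X_j=\operatorname{span}\{f_1,\dots,f_j\},\qquad u=f_1+\dots+f_N,
$$

with $X_0=\{0\}$. Then $F(v)=(T(v-u),\cdot)$ satisfies (F).

The function $Tf_k=Le^{ik\omega}\psi$ has only frequencies $\ge k$, while $f_j$ has only frequencies $\le j$. Hence $Tf_k\perp X_j$ for $k>j$, and so $z_j=f_1+\dots+f_j$ for $j\le N$. Each of the $N$ increments has norm at least $1$. On the other hand,

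$$
\|z_N-z_0\|^2=\|u\|^2\le\frac1\pi\int_0^\pi\min\{N,\pi/\omega\}^2\,\omega^{2\beta}\,d\omega\le C(\alpha)N^{\alpha}.
$$

The ratio of the left side of (1) to $\|z_N-z_0\|^2$ is thus at least $N^{1-\alpha}/C(\alpha)$. Moreover, (2) would imply $N^{1/p}\le CN^{\alpha/2}$ for all $N$, which forces $p\ge2/\alpha$. ∎

## 4. Proof of Theorem 2

Without a stopping criterion, the solver error can dominate on some levels, and the marking there may be useless. We show that these levels reduce the total error at a geometric rate *independent of $\theta$*, while each of them marks only a fraction $O(\theta)$ of the mesh.

Fix $p=4/\alpha$. For a finite or infinite nonnegative sequence $x$, write $|x|_j=(\sum_{\ell\ge j}x_\ell^p)^{1/p}$.

**Lemma 3.**

1. *If $x_{\ell+1}\le cx_\ell+y_\ell$ with $0\le c<1$, then $|x|_j\le(x_j+|y|_j)/(1-c)$.*
2. *If $|x|_j\le Cx_j$ for all $j$, with $C>1$, then $x_{j+n}\le C(1-C^{-p})^{n/p}x_j$.*

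*Proof.* For the first claim, apply Minkowski's inequality to finite sums, absorb the term containing $c$, and pass to the limit. For the second, iterate

$$
|x|_{j+1}^p=|x|_j^p-x_j^p\le(1-C^{-p})|x|_j^p.
$$

This is the tail-summability argument of [5]. ∎

Below, $C_1,C_2,C_3$ and $\sigma$ depend only on $\kappa,\Gamma,\rho,q$. In particular, they do not depend on $\theta$. Constants hidden in $\lesssim$ may have all the dependencies stated in the theorem.

**Step 1: bounds independent of the marking.** For $\mathcal T'\succeq\mathcal T$ and $v\in X_{\mathcal T}$, (A1) and (A2) give

$$
\eta_{\mathcal T'}(v)^2\le\eta_{\mathcal T}(\mathcal T\cap\mathcal T',v)^2+\rho^2\eta_{\mathcal T}(\mathcal T\setminus\mathcal T',v)^2. \tag{8}
$$

Combining this with (A1) and (A4) yields

$$
\eta_{\mathcal T'}(u_{\mathcal T'})\le(1+\Gamma^2)\,\eta_{\mathcal T}(u_{\mathcal T}). \tag{9}
$$

Put $d_\ell=\|u_{\ell+1}-u_\ell\|$. Theorem 1(b) and (A3) give $|d|_j\le C(\kappa,p)\Gamma\eta_j$. By (S),

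$$
a_{\ell+1}\le a_{\mathcal T_{\ell+1}}(v_\ell)\le qa_\ell+\Gamma d_\ell. \tag{10}
$$

Lemma 3(1) and (9) now imply

$$
|d|_j+|a|_j\le C_1\Delta_j,\qquad \Delta_n\le C_2\Delta_j\quad(n\ge j). \tag{11}
$$

**Step 2: proof of (i).** Put $q_\theta=(1-(1-\rho^2)\theta)^{1/2}<1$. Since all marked elements are refined,

$$
\zeta_\ell(\mathcal T_\ell\cap\mathcal T_{\ell+1})^2+\rho^2\zeta_\ell(\mathcal T_\ell\setminus\mathcal T_{\ell+1})^2\le q_\theta^2\,\zeta_\ell(\mathcal T_\ell)^2.
$$

By (8), (Z) and the triangle inequality in $\mathbb R^2$,

$$
\eta_{\mathcal T_{\ell+1}}(u_\ell)\le q_\theta\zeta_\ell(\mathcal T_\ell)+2\Gamma a_\ell\le q_\theta\eta_\ell+3\Gamma a_\ell.
$$

Thus (A1) gives $\eta_{\ell+1}\le q_\theta\eta_\ell+3\Gamma a_\ell+\Gamma d_\ell$. Lemma 3(1) and (11) yield $|\Delta|_j\lesssim\Delta_j$, and Lemma 3(2) proves (i).

**Step 3: levels with a large solver error.** Put $\gamma=1/(2(1+\Gamma^2))$. Call level $\ell$ *good* if $\Gamma a_\ell\le\gamma\eta_\ell/2$, and *bad* otherwise. Let $b(j,n)$ be the number of bad levels in $\{j,\dots,n-1\}$. We claim that, for some $\sigma\in(0,1)$,

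$$
\Delta_n\le C_3\,\sigma^{b(j,n)}\Delta_j\qquad(0\le j\le n). \tag{12}
$$

If $b(j,n)=0$, this is (11). Otherwise let $\ell_1<\dots<\ell_b$ be these bad levels. On each of them, $\Delta_\ell\le(1+2\Gamma/\gamma)a_\ell$. By (11),

$$
\Big(\sum_{i'=i}^b\Delta_{\ell_{i'}}^p\Big)^{1/p}\le(1+2\Gamma/\gamma)\,C_1\,\Delta_{\ell_i}\qquad(1\le i\le b).
$$

Lemma 3(2), applied to this subsequence, gives $\Delta_{\ell_b}\le C\sigma^{b-1}\Delta_{\ell_1}$ with $C$ and $\sigma$ independent of $\theta$. Since $\Delta_n\le C_2\Delta_{\ell_b}$ and $\Delta_{\ell_1}\le C_2\Delta_j$, (12) follows.

On every level, the $\lceil\theta\,\#\mathcal T_\ell\rceil$ elements with the largest indicators satisfy the marking criterion. Hence

$$
\#\mathcal M_\ell\le\Gamma(\theta\,\#\mathcal T_\ell+1). \tag{13}
$$

We now fix

$$
\theta_*=\min\Big\{\frac{\gamma^2}{16},\ \frac{\log(1/\sigma)}{2\Gamma^2}\Big\},\qquad \lambda_*=\frac{\gamma}{4\Gamma^2}.
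$$

In proving (ii) and (iii) at index $n$, we may assume $\Delta_n>0$. By (11), all earlier $\Delta_\ell$ are then positive.

**Step 4: good levels.** Here we use Stevenson's comparison argument [3]. Let $\ell\le n$ be good, so that $0<\Delta_\ell\le2\eta_\ell$. Let $N\ge0$ be the least integer with

$$
(1+\Gamma^2)\,\|u\|_{\mathbb A_s}(N+1)^{-s}\le\eta_\ell/2.
$$

By minimality, $N\lesssim(\Lambda/\Delta_\ell)^{1/s}$.

Take a minimizing mesh for this $N$ in the definition of $\|u\|_{\mathbb A_s}$. Let $\mathcal T'$ be its common refinement with $\mathcal T_\ell$ from (R2). Then $\#\mathcal T'-\#\mathcal T_\ell\le N$, and (9) gives $\eta_{\mathcal T'}(u_{\mathcal T'})\le\eta_\ell/2$.

Let $\mathcal R$ be the set in (A4) for $\mathcal T'\succeq\mathcal T_\ell$. By (R1), $\#\mathcal R\le\Gamma N$. Split $\mathcal T_\ell$ into refined and unrefined elements, and apply (A1) and (A4) to the latter. This gives

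$$
\eta_\ell\le(1+\Gamma^2)\,\eta_{\mathcal T_\ell}(\mathcal R,u_\ell)+\eta_\ell/2,
$$

so $\eta_{\mathcal T_\ell}(\mathcal R,u_\ell)\ge\gamma\eta_\ell$. Since the level is good, (Z) yields

$$
\zeta_\ell(\mathcal R)\ge\gamma\eta_\ell/2,\qquad \zeta_\ell(\mathcal T_\ell)\le2\eta_\ell.
$$

As $\theta\le\gamma^2/16$, the set $\mathcal R$ satisfies the marking criterion. Therefore

$$
\#\mathcal M_\ell\le\Gamma\,\#\mathcal R\lesssim(\Lambda/\Delta_\ell)^{1/s}\qquad\text{on good levels}. \tag{14}
$$

**Step 5: proof of (ii).** Put $S_\ell=\#\mathcal T_0+\Gamma\sum_{j<\ell}\#\mathcal M_j$. By (R3), $\#\mathcal T_\ell\le S_\ell$. By (11), $1\lesssim(\Lambda/\Delta_\ell)^{1/s}$. Hence (13) and (14) give

$$
S_{\ell+1}\le c_\ell S_\ell+C(\Lambda/\Delta_\ell)^{1/s},\qquad
c_\ell=\begin{cases}1,&\ell\text{ good},\\ 1+\Gamma^2\theta,&\ell\text{ bad}.\end{cases} \tag{15}
$$

If $\theta\le\theta_*/s$, then $1+\Gamma^2\theta\le\sigma^{-1/(2s)}$. By (12),

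$$
\prod_{\ell=j}^{n-1}c_\ell\le\sigma^{-b(j,n)/(2s)}\le\Big(\frac{C_3\Delta_j}{\Delta_n}\Big)^{1/(2s)}. \tag{16}
$$

If instead the solves are accurate, then (S) and (Z) give $a_\ell\le\Gamma\lambda_*(\eta_\ell+\Gamma a_\ell)$. By the choice of $\lambda_*$, every level is then good, and (16) holds for every $s$.

Iterate (15), using $c_j\ge1$, $S_0\lesssim(\Lambda/\Delta_0)^{1/s}$ and (16):

$$
S_n\lesssim\sum_{j=0}^n\Big(\frac\Lambda{\Delta_j}\Big)^{1/s}\Big(\frac{\Delta_j}{\Delta_n}\Big)^{1/(2s)}
=\Big(\frac\Lambda{\Delta_n}\Big)^{1/s}\sum_{j=0}^n\Big(\frac{\Delta_n}{\Delta_j}\Big)^{1/(2s)}
\lesssim\Big(\frac\Lambda{\Delta_n}\Big)^{1/s}. \tag{17}
$$

The last sum is bounded by a geometric series because of (i). This proves (ii).

**Step 6: proof of (iii).** We first show that

$$
\Delta_\ell\lesssim q^{k_\ell}\Delta_{\ell-1}\qquad(0\le\ell\le n). \tag{18}
$$

For $k_\ell\le k_*$, this follows from (11) and $\Delta_0\le\Delta_{-1}$.

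Otherwise (3) fails for some $k$ with $k_\ell-k_*\le k\le k_\ell$. Write $a^i=a_{\mathcal T_\ell}(v_\ell^i)$. Then

$$
\lambda\,\zeta_\ell^k(\mathcal T_\ell)<\|v_\ell^k-v_\ell^{k-1}\|\le2a^{k-1},
$$

so (Z) gives $\eta_\ell\lesssim a^{k-1}$. Also $a_\ell\le a^{k-1}$. Thus

$$
\Delta_\ell\lesssim a^{k-1}\le q^{k_\ell-k_*-1}a^0.
$$

Finally, $a^0\lesssim\Delta_{\ell-1}$ by (10) and (11), or by definition if $\ell=0$. This proves (18).

It follows that

$$
k_\ell\lesssim q^{-k_\ell/s}\lesssim(\Delta_{\ell-1}/\Delta_\ell)^{1/s}.
$$

For $\ell\ge1$ we have $S_\ell\le(1+\Gamma)S_{\ell-1}$, so (17) gives $\#\mathcal T_\ell\lesssim(\Lambda/\Delta_{\ell-1})^{1/s}$. This also holds for $\ell=0$, since $\Lambda\ge\Delta_{-1}$. Multiplying the two bounds and using (i), we obtain

$$
\sum_{\ell=0}^nk_\ell\,\#\mathcal T_\ell\lesssim\sum_{\ell=0}^n(\Lambda/\Delta_\ell)^{1/s}\lesssim(\Lambda/\Delta_n)^{1/s}.\qquad∎
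$$

## 5. Application to quasilinear equations

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. Let $X=H_0^1(\Omega)$ with $\|v\|=\|\nabla v\|_{L^2}$, and let $F$ be the weak form of

$$
-\operatorname{div}A(x,\nabla u)+b(x,u,\nabla u)=0. \tag{19}
$$

We assume the following.

- $A(\cdot,\xi)$ is Lipschitz on each element of $\mathcal T_0$, and $A$ and $\operatorname{div}_xA$ are Lipschitz in $\xi$, uniformly in $x$.
- $b(x,y,\xi)$ is measurable in $x$ and uniformly Lipschitz in $(y,\xi)$, with $b(\cdot,0,0)\in L^2(\Omega)$.
- $F$ is strongly monotone.

Then (F) holds. A simple example with a nonsmooth, nonpotential principal part is $A(\xi)=(\xi_1+|\xi_2|,\ \xi_2)$ with $b=-f(x)$, for which one can take $\nu=1/2$.

Let $X_{\mathcal T}\subset X$ be the space of continuous piecewise linear functions. If $A$ is linear in $\xi$, any fixed polynomial degree is allowed. With $h_K=|K|^{1/d}$, define

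$$
\eta_{\mathcal T}(K,v)^2=h_K^2\|b(\cdot,v,\nabla v)-\operatorname{div}A(\cdot,\nabla v)\|_{L^2(K)}^2
+\tfrac12h_K\big\|[\![A(\cdot,\nabla v)\cdot n]\!]\big\|_{L^2(\partial K\cap\Omega)}^2. \tag{20}
$$

### The estimator axioms

The arguments are standard [4, 6]. We recall them to show that no energy is used.

**(A1).** For piecewise linear $v$, we have $\operatorname{div}A(\cdot,\nabla v)=(\operatorname{div}_xA)(\cdot,\nabla v)$ on each element. The weighted volume residual is therefore Lipschitz in $v$ with respect to the $H^1(K)$ norm. For linear $A$ and higher degree, the same follows from an inverse estimate. For discrete $v,w$, the discrete trace inequality gives

$$
h_K^{1/2}\|A(\cdot,\nabla v)-A(\cdot,\nabla w)\|_{L^2(\partial K)}\le C\|\nabla(v-w)\|_{L^2(K)}.
$$

The indicators of a fixed $v$ do not change on unrefined elements. Summation and the Friedrichs inequality prove (A1).

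**(A2).** The flux of a coarse function has no jumps inside coarse elements, and bisection halves volumes. Thus (A2) holds with $\rho^2=2^{-1/d}$.

**(A3) and (A4).** Let $w=u-u_{\mathcal T}$ or $w=u_{\mathcal T'}-u_{\mathcal T}$, and let $I_{\mathcal T}$ be the Scott–Zhang projection. Monotonicity and Galerkin orthogonality give

$$
\nu\|w\|^2\le-\langle F(u_{\mathcal T}),\,w-I_{\mathcal T}w\rangle.
$$

Elementwise integration by parts and the local interpolation estimates bound the right side by $C\eta_{\mathcal T}(u_{\mathcal T})\|w\|$. In the second case, $w-I_{\mathcal T}w$ vanishes outside the set $\mathcal R$ of elements that meet a refined element, so only $\mathcal R$ contributes. Shape regularity gives $\#\mathcal R\le C\,\#(\mathcal T\setminus\mathcal T')$.

### A solver step of linear cost

Let $J_{\mathcal T}:X_{\mathcal T}\to X_{\mathcal T}'$ be the Riesz map, that is, the discrete negative Laplacian. On bisection meshes, a local multigrid V-cycle for $J_{\mathcal T}$ costs $O(\#\mathcal T)$ operations and contracts the error in $\|\cdot\|$ by a mesh-independent factor [18]. A fixed number of cycles therefore defines an approximate inverse $B_{\mathcal T}$ with

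$$
\|I-B_{\mathcal T}J_{\mathcal T}\|\le\frac1{4\kappa}.
$$

Consider the inexact Zarantonello step

$$
v^+=v-\frac{\nu}{L^2}\,B_{\mathcal T}\big(F(v)|_{X_{\mathcal T}}\big). \tag{21}
$$

Put $e=v-u_{\mathcal T}$ and $r=J_{\mathcal T}^{-1}(F(v)|_{X_{\mathcal T}})$. Then $(r,e)\ge\nu\|e\|^2$ and $\|r\|\le L\|e\|$, so

$$
\|v^+-u_{\mathcal T}\|\le\Big\|e-\frac\nu{L^2}r\Big\|+\frac{\|e\|}{4\kappa^2}
\le\Big(\sqrt{1-\kappa^{-2}}+\frac1{4\kappa^2}\Big)\|e\|
\le\Big(1-\frac1{4\kappa^2}\Big)\|e\|.
$$

Thus (S) holds with $a_{\mathcal T}(v)=\|u_{\mathcal T}-v\|$.

We use the customary cost model, in which each element or face integral is evaluated exactly at unit cost. Estimation, marking [3, 19] and refinement then also have linear cost. Theorem 2 gives the following result.

**Corollary 4.** *For problem (19), run the loop: one step (21), estimate by (20), mark, refine. It converges linearly for every $\theta\in(0,1]$ and every initial guess, with no fineness condition on $\mathcal T_0$. If $\|u\|_{\mathbb A_s}<\infty$ and $\theta\le\theta_*/\max\{1,s\}$, then*

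$$
\|\nabla(u-v_n)\|_{L^2(\Omega)}\le C\Lambda\,(\text{total work up to level }n)^{-s}.
$$

### The algorithm of Heid and Wihler

**Corollary 5.** *Consider $-\operatorname{div}(\mu(|\nabla u|^2)\nabla u)=g\in L^2(\Omega)$ with linear elements. Use the Zarantonello, Kačanov or damped Newton iteration under the hypotheses of [1, §5.1], and either estimator of [1, §5.2] with $h_K=|K|^{1/2}$. Then Theorem 2 applies. In particular, (i) and (ii) hold for any stopping parameters in [1, Algorithm 1], and for small $\theta$ one step per mesh gives optimal rates.*

*Proof.* We verify (S) and (Z).

The Zarantonello step is a norm contraction. For the other two schemes there is a potential $H$, and we put

$$
a_{\mathcal T}(v)^2=\frac2\nu\big(H(v)-H(u_{\mathcal T})\big).
$$

Integrating (F) along a segment gives $\|v-u_{\mathcal T}\|^2\le a_{\mathcal T}(v)^2\le\kappa\|v-u_{\mathcal T}\|^2$. The identity $a_{\mathcal T'}(v)^2=a_{\mathcal T}(v)^2+a_{\mathcal T'}(u_{\mathcal T})^2$ gives the last inequality in (S). By [1, §2.3 and §4.2],

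$$
H(v)-H(v^+)\ge c\|v^+-v\|^2,\qquad \|u_{\mathcal T}-v\|\le C\|v^+-v\|.
$$

Together these give $a_{\mathcal T}(v^+)\le q\,a_{\mathcal T}(v)$ with a uniform $q<1$, as observed in [10]. This proves (S).

The two estimators of [1] arise from (20), evaluated at $v$ or $v^+$ respectively, by adding an elementwise constant field $\tau$ to the flux. For the first, $\tau$ is a uniformly bounded matrix times $\nabla(v^+-v)$. For the second, it is the gradient of the discrete Riesz representative of $F(v^+)$. In both cases $\|\tau\|_{L^2}\le C\|u_{\mathcal T}-v\|$. Since

$$
\sum_{K\in\mathcal T}h_K\big\|[\![\tau\cdot n]\!]\big\|_{L^2(\partial K\cap\Omega)}^2\le C\|\tau\|_{L^2}^2,
$$

(Z) follows from (A1). ∎

## 6. Scope

As in earlier optimality theorems for Dörfler marking, $\theta$ must be small. Without a stopping criterion, our threshold also depends on $s$ when $s>1$. One choice of $\theta$ still covers all rates up to the generic maximum $m/d$ for elements of degree $m$.

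The restriction to linear elements for a nonlinear principal part comes only from verifying (A1). Theorems 1 and 2 do not depend on the polynomial degree.
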